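\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\allowdisplaybreaks

\title{Asymptotics and Inequalities for the $M_2$-rank that are Uniform in the Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N2(r,m,n)$ count the partitions of $n$ without repeated odd parts whose $M_2$-rank is $r$ modulo $m$. We prove two asymptotic formulas for $N2(r,m,n)-N2(r+1,m,n)$, both uniform in $r$ and $m$. For $n\ge10^4$ we determine the sign of this difference for every residue and every modulus $m\ge9$. In particular, $N2(r,m,n)$ is strictly decreasing in $0\le r\le m/2$ whenever $9\le m\le n-26$, and neither bound on $m$ can be relaxed. This extends inequalities modulo $10$ conjectured by Mao to all moduli $m\ge9$.
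\end{abstract}

\maketitle

\section{Introduction}

This article concerns the distribution of the $M_2$-rank in residue classes, when the modulus is allowed to grow with the number being partitioned. A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers. We consider only partitions in which no odd part is repeated, and write $p_2(n)$ for their number. Following Berkovich and Garvan \cite{BG}, the $M_2$-rank of such a partition is half its largest part, rounded up, less its number of parts. For instance $p_2(6)=5$, and the partitions $6$, $5+1$, $4+2$, $3+2+1$, $2+2+2$ have $M_2$-ranks $2$, $1$, $0$, $-1$, $-2$. We write $N2(j,n)$ for the number of these partitions of $n$ with $M_2$-rank $j$, and $N2(r,m,n)$ for the number with $M_2$-rank congruent to $r$ modulo $m$. Since $N2(j,n)=N2(-j,n)$, only the residues $0\le r\le m/2$ need to be compared.

Mao \cite{Mao} proved several inequalities for the moduli $6$ and $10$, and conjectured that
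\begin{align}
N2(0,6,n)+N2(1,6,n)&>N2(2,6,n)+N2(3,6,n) &&(n\ge0),\label{Mao1}\\
N2(0,10,n)+N2(1,10,n)&>N2(4,10,n)+N2(5,10,n) &&(n\ge0),\label{Mao2}\\
N2(1,10,n)+N2(2,10,n)&>N2(3,10,n)+N2(4,10,n) &&(n\ge3).\label{Mao3}
\end{align}
Alwaise, Iannuzzi, and Swisher \cite{AIS} proved \eqref{Mao2}. Jennings-Shaffer and Reihill \cite{JR} proved \eqref{Mao1} and \eqref{Mao3}, along with further inequalities for $m\le10$. Their tool is an asymptotic expansion for the coefficients of the $M_2$-rank generating function at a fixed root of unity other than $\pm1$.

For other statistics there are results for general moduli. Bringmann and Kane \cite{BK} showed, for each odd $m>9$, that the number of partitions of $n$ with Dyson rank $r$ modulo $m$ decreases in $0\le r\le m/2$ once $n$ is large. Zapata Rol\'on \cite{Zapata} gave an analogue for the crank, and Ciolan \cite{Ciolan} gave one for the rank of overpartitions and each $m\ge7$. In these theorems the modulus is fixed and the threshold for $n$ depends on it. At the other extreme, where the statistic is not reduced to any modulus, Liu and Zhou \cite{LZ} found uniform asymptotics for differences of a wide class of rank functions and deduced eventual unimodality. See also Bringmann, Man, and Rolen \cite{BMR} for the unimodality of Dyson's rank.

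For the $M_2$-rank we treat both extremes and every modulus between them, with one explicit threshold.

\begin{theorem}\label{Main}
If $n\ge10^4$ and $9\le m\le n-26$, then
\begin{equation}\label{Chain}
N2(0,m,n)>N2(1,m,n)>\dots>N2(\lfloor m/2\rfloor,m,n).
\end{equation}
Both bounds on $m$ are sharp: \eqref{Chain} fails for $m=8$ and infinitely many $n$, and it fails for $m=n-25$ and every odd $n\ge10^4$.
\end{theorem}

For $n\ge10^4$, the case $m=10$ shows that \eqref{Mao2} and \eqref{Mao3} hold term by term. The moduli $m>n-26$ are settled in Theorem \ref{Signs}, which lists every exception. By \cite[Section 7]{JR}, the chain \eqref{Chain} holds for large $n$ when $m=7$ and fails infinitely often when $m=3$ or $5$. Together with Proposition \ref{Small} below, it follows that \eqref{Chain} holds for all large $n$ exactly when $m=7$ or $m\ge9$.

\section{Preliminaries and Statement of Main Results}

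Throughout, $n\ge1$, $m\ge2$, and $0\le r\le m/2-1$ are integers. We set
\begin{gather*}
\Delta(r,m,n):=N2(r,m,n)-N2(r+1,m,n),\\
\rho:=2r+1,\qquad s:=m-\rho,\qquad N:=n-\rho,\qquad X:=\pi\sqrt{8n-1}.
\end{gather*}
Thus $\rho,s\ge1$, and $n\ge10^4$ implies $X>888$. We write $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$ and $(a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty$. All constants implied by $O$, $\ll$, and $\asymp$ are absolute.

For $u>0$ let $b(u,\ell):=(\frac14-u)^2-\ell u$, and for $0<u<\frac18$ let
\[
B(u):=\sum_{\substack{\ell\ge0\\ b(u,\ell)>1/64}}\exp\left(X\sqrt{b(u,\ell)}\right).
\]

\begin{theorem}\label{Explicit}
For $n\ge10^4$ and all $r$ and $m$,
\[
\Delta(r,m,n)=\frac{8\sqrt2\,\pi}{mX}\sum_{1\le a<m/8}\sin^2\left(\frac{\pi a}{m}\right)\sin\left(\frac{\pi\rho a}{m}\right)B\left(\frac am\right)+E,
\qquad |E|\le4X^{1/4}e^{X/8}.
\]
\end{theorem}

These exponentials occur among the terms with $k=1$ in \cite[Theorem 2.2]{JR}. That theorem has further terms and a much smaller error for a fixed modulus. What we need is a bound that is independent of the modulus.

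The second formula has a single positive main term, with a relative error that is uniform in $r$ and $m$. Let
\[
\Theta(q):=\frac{(q^{2\rho},q^{2s};q^{2m})_\infty\,(q^{2m};q^{2m})_\infty^6}{(-q^{\rho},-q^{2m-\rho};q^{2m})_\infty^4}.
\]

\begin{theorem}\label{Uniform}
Let $x:=\pi(1-\frac4m)/\sqrt{8N}$. As $N\to\infty$, uniformly in $m\ge9$ and $0\le r\le m/2-1$,
\[
\Delta(r,m,n)=\frac{2m^2\sin^2(\pi/m)}{\pi^3\sqrt N}\,x^3\,\Theta(e^{-x})\exp\left(2Nx+\frac{\pi^2}{mx}\right)\left(1+O\big(N^{-1/2}\big)\right).
\]
\end{theorem}

If $N<0$, then $N2(r,m,n)$ and $N2(r+1,m,n)$ are both zero. Otherwise the sign of their difference is as follows.

\begin{theorem}\label{Signs}
Suppose $n\ge10^4$, $m\ge9$, and $N\ge0$. Then $\Delta(r,m,n)>0$, with exactly the following exceptions.
\begin{enumerate}
\item We have $\Delta(r,m,n)<0$ if $N=2$, if $s=1$ and $N\in\{3,6,10,11,14,18,22,26\}$, or if $s=3$ and $N\in\{6,10\}$.
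\item We have $\Delta(r,m,n)=0$ if $N=3$ and $s\ge2$, if $N=6$ and $s\ge4$, or if $(N,s)$ is one of $(5,2)$, $(7,1)$, $(7,3)$, $(10,5)$, $(14,3)$, $(15,1)$.
\end{enumerate}
\end{theorem}

We next record the generating functions. By an identity of Gauss,
\begin{equation}\label{Gauss}
P2(q):=\sum_{n\ge0}p_2(n)q^n=\Big(\sum_{k\in\mathbb Z}(-1)^kq^{2k^2+k}\Big)^{-1}=\Big(\sum_{k\ge0}(-q)^{k(k+1)/2}\Big)^{-1}.
\end{equation}
From \cite{LO} (see also \cite[(2.1)]{JR}),
\[
\sum_{n,j}N2(j,n)\zeta^jq^n=P2(q)\Big(1+\sum_{k\ge1}\frac{(1-\zeta)(1-\zeta^{-1})(-1)^kq^{2k^2+k}(1+q^{2k})}{(1-\zeta q^{2k})(1-\zeta^{-1}q^{2k})}\Big).
\]
Taking the coefficient of $\zeta^j$ gives
\[
\sum_{n\ge1}N2(j,n)q^n=P2(q)\sum_{k\ge1}(-1)^{k+1}q^{2k^2-k+2|j|k}(1-q^{2k}).
\]
For odd $t$ put $d(t):=N2(\frac{t-1}2,n)-N2(\frac{t+1}2,n)$. Then $d(-t)=-d(t)$, and for $t>0$,
\begin{equation}\label{dt}
d(t)=[q^n]\,P2(q)\sum_{k\ge1}(-1)^{k+1}q^{2k^2-2k+tk}(1-q^{2k})^2.
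\end{equation}
Moreover,
\begin{equation}\label{Periodize}
\Delta(r,m,n)=\sum_{\ell\in\mathbb Z}d(\rho+2m\ell)=\sum_{\ell\ge0}\big(d(\rho+2m\ell)-d(\rho+2s+2m\ell)\big).
\end{equation}
From now on $q=e^{-z}$, where $z=x+iy$ and $x>0$. We let
\[
\Psi(z):=e^{z/8}P2(q),\qquad G(w):=e^{-2w^2z}\sinh^2(wz),\qquad K(w):=\frac{\sinh(swz)}{\sinh(mwz)}.
\]
By \eqref{dt} and \eqref{Periodize}, we have $\sum_{n\ge1}\Delta(r,m,n)e^{-(n-1/8)z}=\Psi(z)S(z)$, where
\begin{equation}\label{S}
S(z):=\sum_{k\ge1}(-1)^{k+1}q^{2k^2-2k+\rho k}(1-q^{2k})^2\,\frac{1-q^{2sk}}{1-q^{2mk}}=4\sum_{k\ge1}(-1)^{k+1}G(k)K(k).
\end{equation}
By \emph{the sector} we mean the region $|y|\le\sqrt3x$. There $|z|\le2x$, and $v:=\RE(1/z)$ satisfies $\frac1{4x}\le v\le\frac1x$.

Section 3 contains transformations and bounds for $\Psi$ and $S$, and Theorem \ref{Explicit} is deduced from them in Section 4. In Section 5 we compare $S$ with an elliptic function, which leads to the proof of Theorem \ref{Uniform} in Section 6. Theorems \ref{Signs} and \ref{Main} are proved in Section 7, which does not depend on Sections 5 and 6. Section 8 describes what remains open.

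\section{Identities Relevant to $\Delta(r,m,n)$}

We use the circle method with one major arc, in the manner of Wright \cite{Wright}. Let $\Psi_0(z):=\sqrt{z/\pi}\,e^{\pi^2/(8z)}$.

\begin{lemma}\label{PsiBounds}
Suppose $0<x\le\frac1{100}$ and $|y|\le\pi$. In the sector, $|\Psi(z)-\Psi_0(z)|\le\sqrt x$. Outside the sector, $|\Psi(z)|\le\sqrt x\,e^{\pi^2/(32x)}$. Furthermore, $|\Psi(x-\frac{\pi i}2)|\sim\sqrt{2x/\pi}\,e^{\pi^2/(32x)}$ as $x\to0$.
\end{lemma}

\begin{proof}
Poisson summation in \eqref{Gauss} gives $\Psi(z)=\Psi_0(z)P2(e^{-\pi^2/z})$. In the sector $v\ge25$, so
\[
|\Psi(z)-\Psi_0(z)|\le2\sqrt{2x/\pi}\,e^{-7\pi^2v/8}\le\sqrt x.
\]

Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants and $\tau:=\frac12+\frac{iz}{2\pi}$. By \eqref{Gauss}, $|\Psi(z)|=2/|\theta_2(\tau)|$. Choose a matrix in $\mathrm{SL}_2(\mathbb Z)$, with bottom row $(\gamma,\delta)$, that sends $\tau$ to a point $\tau'$ of the standard fundamental domain. Then $\gamma\ne0$ and
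\[
h:=\IM\tau'=\frac{x}{2\pi|\gamma\tau+\delta|^2}\ge\frac{\sqrt3}2,\qquad
|\Psi(z)|=\left(\frac{x}{2\pi h}\right)^{1/4}\frac{2}{|\theta_j(\tau')|},
\]
where $j=2$ if $\gamma$ is even and $j\in\{3,4\}$ if $\gamma$ is odd. The defining series show that $|\theta_2(\tau')|\ge1.99e^{-\pi h/4}$ and $|\theta_3(\tau')|,|\theta_4(\tau')|\ge0.86$.

Suppose $z$ is outside the sector. If $\gamma$ is odd, then $|\Psi(z)|\le1$, which is enough. If $|\gamma|\ge4$, then $h\le\frac{\pi}{8x}$. If $|\gamma|=2$, then $|\gamma\tau+\delta|\ge|z|/\pi\ge2x/\pi$, and again $h\le\frac\pi{8x}$. Since $h^{-1/4}e^{\pi h/4}$ increases for $h\ge\frac{\sqrt3}2$, for even $\gamma$ we obtain $|\Psi(z)|\le1.01\sqrt{2x/\pi}\,e^{\pi^2/(32x)}$.

For $z=x-\frac{\pi i}2$ we may take $(\gamma,\delta)=(4,-3)$. Then $h=\frac\pi{8x}$ and $|\theta_2(\tau')|\sim2e^{-\pi h/4}$, which gives the last claim.
\end{proof}

Let $\mathcal M$ be the segment from $x-i\sqrt3x$ to $x+i\sqrt3x$.

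\begin{proposition}\label{MajorArc}
For $0<x\le\frac1{100}$,
\[
\left|\Delta(r,m,n)-\frac1{2\pi i}\int_{\mathcal M}\Psi_0(z)S(z)e^{(n-1/8)z}\,dz\right|\le5.3\,x^{-1/4}\exp\left(\frac{\pi^2}{32x}+\left(n-2r-\tfrac18\right)x\right).
\]
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm for the measure $\frac{dy}{2\pi}$ on $|y|\le\pi$. By Cauchy's formula, Lemma \ref{PsiBounds}, and the Cauchy--Schwarz inequality, the left side is at most $\sqrt x\exp(\frac{\pi^2}{32x}+(n-\frac18)x)\|S\|$. As $0<s<m$, Parseval's identity gives
\[
\left\|\frac{1-q^{2sk}}{1-q^{2mk}}\right\|^2\le\frac2{1-e^{-4mkx}}\le2\left(1+\frac1{8kx}\right).
\]
Also $2k^2-2k+\rho k\ge k^2+2r$. Hence
\[
e^{2rx}\|S\|\le4\sqrt2\int_0^\infty e^{-t^2x}\big(1+(8tx)^{-1/2}\big)\,dt=\sqrt{8\pi}\,x^{-1/2}+\Gamma(\tfrac14)x^{-3/4}\le5.3\,x^{-3/4}.\qedhere
\]
\end{proof}

We transform $S$ by a contour shift of the kind Watson \cite{Watson1} used for mock theta functions. Uniformity in $m$ comes from placing the contour halfway between two poles of $K$. Let $\eta$ be the least number with $\eta\ge\frac18$ and $m\eta\in\frac12+\mathbb Z$. Then $\eta\le\frac38$ for all $m\ge2$, and $\eta<\frac14$ for $m\ge9$.

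\begin{proposition}\label{Transform}
If $z$ is in the sector and $x\le\frac1{100}$, then
\[
S(z)=\frac{4\pi}{mz}\sum_{1\le a<\eta m}\sin^2\left(\frac{\pi a}m\right)\sin\left(\frac{\pi\rho a}m\right)\frac{e^{2\pi^2a^2/(m^2z)}}{\sinh(\pi^2a/(mz))}+T(z),
\]
where $|T(z)|\le11\,x^{-1/2}e^{-3\pi^2v/32}$.
\end{proposition}

\begin{proof}
Apply the residue theorem to the odd function $\pi G(w)K(w)/\sin(\pi w)$ in the horizontal strip between the lines $\mathbb R\pm\pi i\eta/z$. The factor $G$ decays rapidly at both ends of the strip. By \eqref{S}, the residues at the integers sum to $-S(z)/2$. The other possible poles are $w=\pm\pi ia/(mz)$ with $1\le a<\eta m$. Since $\sin(\pi sa/m)=(-1)^{a+1}\sin(\pi\rho a/m)$, the residue at each of these two points is one quarter of the $a$th term in the statement. Therefore the formula holds with
\[
T(z)=\frac2i\int_{\mathbb R+\pi i\eta/z}\frac{G(w)K(w)}{\sin(\pi w)}\,dw.
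\]

For $w=\xi+\pi i\eta/z$ with $\xi$ real,
\[
|\sin(\pi w)|\ge\sinh(\pi^2\eta v),\qquad |G(w)|\le e^{2\pi^2\eta^2v-2\xi^2x}\cosh^2(\xi x).
\]
By the choice of $\eta$, we have $|\sinh(mwz)|^2=\cosh^2(m\xi x)-\sin^2(m\xi y)$. In the sector,
\[
\frac{|\sin(m\xi y)|}{\cosh(m\xi x)}\le\max_{t\ge0}\frac{\min(1,\sqrt3t)}{\cosh t}=\frac1{\cosh(1/\sqrt3)}<\frac{\sqrt3}2.
\]
It follows that
\begin{equation}\label{KBound}
|K(w)|\le\frac{2\cosh(s\xi x)}{\cosh(m\xi x)}\le2.
\end{equation}
Integrating in $\xi$ and using $v\ge25$, we obtain
\[
|T(z)|\le\frac{4e^{2\pi^2\eta^2v}}{\sinh(\pi^2\eta v)}\sqrt{\frac\pi{2x}}\;\frac{1+e^{x/2}}2\le11\,x^{-1/2}e^{(2\eta^2-\eta)\pi^2v}.
\]
Finally, $2\eta^2-\eta\le-\frac3{32}$ for $\frac18\le\eta\le\frac38$.
\end{proof}

\section{The Proof of Theorem \ref{Explicit}}

\begin{proof}
Put $A:=n-\frac18=\frac{X^2}{8\pi^2}$ and $x:=\frac{\pi^2}{2X}<\frac1{100}$, so that $Ax=\frac{\pi^2}{32x}=\frac X{16}$. The error in Proposition \ref{MajorArc} is then at most $3.6X^{1/4}e^{X/8}$.

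Write $u=a/m$. Expanding $1/\sinh$ as a geometric series in Proposition \ref{Transform} gives
\[
\Psi_0(z)S(z)=\frac{8\sqrt\pi}{m\sqrt z}\sum_{1\le a<\eta m}\sin^2(\pi u)\sin(\pi\rho u)\sum_{\ell\ge0}e^{2\pi^2b(u,\ell)/z}+\Psi_0(z)T(z).
\]
We discard $\Psi_0T$ and the terms with $b(u,\ell)\le\frac1{64}$, which include all terms with $u\ge\frac18$. For each $a$, the discarded exponentials have total modulus at most $e^{\pi^2v/32}/(1-e^{-2\pi^2uv})$, and
\[
\frac{\sin^2(\pi u)}{1-e^{-2\pi^2uv}}\le1+\frac u{2v}\le1.01.
\]
There are at most $3m/8$ values of $a$, and $|\Psi_0T|\le9e^{\pi^2v/32}$. So the discarded part is at most $7x^{-1/2}e^{X/16}$ on $\mathcal M$. Its contribution to $\Delta(r,m,n)$ is at most $\frac{7\sqrt3}\pi\sqrt x\,e^{X/8}\le0.4e^{X/8}$.

For each remaining term, $b=b(u,\ell)$ lies in $(\frac1{64},\frac1{16})$. Extend $\mathcal M$ to a Hankel contour by two horizontal rays running to the left. By \cite[p.~181]{Watson2} and $I_{-1/2}(t)=\sqrt{2/(\pi t)}\cosh t$,
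\[
\frac1{2\pi i}\int_{-\infty}^{(0+)}z^{-1/2}e^{Az+2\pi^2b/z}\,dz=\frac{\sqrt{8\pi}}X\cosh(X\sqrt b).
\]
On the rays $\RE(1/z)\le\frac1{4x}$, so they contribute at most $x^{-1/2}e^{X/8}/(\pi A)=8\sqrt2X^{-3/2}e^{X/8}$. The part over $\mathcal M$ therefore differs from $\sqrt{2\pi}X^{-1}e^{X\sqrt b}$ by at most $10^{-3}e^{X/8}$.

For each $u<\frac18$ there are at most $1+\frac3{64u}$ remaining values of $\ell$, and $\sin^2(\pi u)(1+\frac3{64u})\le0.22$. These last errors thus total at most $10^{-3}e^{X/8}$. The main terms are those in the theorem, and $3.6X^{1/4}+0.401\le4X^{1/4}$.
\end{proof}

\section{Identities Relevant to $\Theta(q)$}

Replacing $G(k)$ by $k^2z^2$ in \eqref{S} suggests the function
\[
\Phi(z):=\sum_{k\ge1}(-1)^{k+1}k^2K(k).
\]
We also set
\[
\lambda:=\frac{\pi^2}{mz},\qquad H(z):=\Theta(q)e^{\lambda},\qquad \omega(t):=\frac{\min(1,\rho t)\min(1,st)}{\min(1,mt)^5}.
\]

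\begin{lemma}\label{Elliptic}
In the sector,
\begin{equation}\label{PhiForms}
\Phi(z)=q^\rho\,\Theta(q)=\frac{\pi^3}{(mz)^3}\sum_{a\ge1}\frac{a^2\sin(\pi\rho a/m)}{\sinh(a\lambda)}.
\end{equation}
If $m|z|\le1$, then $|\Phi(z)|$ is comparable to the modulus of the term $a=1$. Throughout the sector, $|H(z)|\asymp\omega(|z|)$.
\end{lemma}

\begin{proof}
The classical identity $\wp'(u)=-\sigma(2u)/\sigma(u)^4$ for the Weierstrass functions reads
\[
\sum_{\ell\in\mathbb Z}\frac{wQ^\ell(1+wQ^\ell)}{(1-wQ^\ell)^3}=w\,\frac{(w^2,Q/w^2;Q)_\infty(Q;Q)_\infty^6}{(w,Q/w;Q)_\infty^4}.
\]
Indeed, both sides are odd elliptic functions of $\log w$ with a single triple pole and the same leading coefficient there. Take $w=-q^\rho$ and $Q=q^{2m}$. Since $K(k)=\sum_{\ell\ge0}(q^{\rho k}-q^{(2m-\rho)k})q^{2m\ell k}$, the left side is $-\Phi(z)$. This proves the first equality.

For the second, repeat the residue calculation of Proposition \ref{Transform} with $w^2$ in place of $G(w)$, and let $m\eta\to\infty$ through $\frac12+\mathbb Z$. The integral tends to zero by the first inequality in \eqref{KBound}.

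If $m|z|\le1$, then $\RE\lambda\ge\pi^2/2$. The ratio of the $a$th term in \eqref{PhiForms} to the first has modulus at most $1.01a^3e^{-(a-1)\RE\lambda}$, and the sum of these bounds over $a\ge2$ is less than $\frac1{10}$. Since $\sin(\pi\rho/m)\asymp\rho s/m^2$ and $|q^\rho|\asymp1$, we get $|H(z)|\asymp\omega(|z|)$.

If $m|z|>1$, then $|e^\lambda|\asymp1$ and $|Q|\le e^{-1}$. For $t$ in the sector, $|1+e^{-t}|\asymp1$ and $|1-e^{-t}|\asymp\min(1,|t|)$. The product defining $\Theta$ then gives the same estimate.
\end{proof}

\begin{proposition}\label{Compare}
Suppose $m\ge9$, $z$ is in the sector, and $x\le\frac1{100}$. With $\sigma_m:=\frac{m^2}{\pi^2}\sin^2(\frac\pi m)$,
\[
S(z)=4\sigma_mz^2e^{2\lambda/m}\,\Phi(z)\big(1+O(|z|)\big).
\]
\end{proposition}

\begin{proof}
First suppose $m|z|\le1$. Expand $S$ by Proposition \ref{Transform}, and expand $4\sigma_mz^2e^{2\lambda/m}\Phi$ by \eqref{PhiForms}. The terms with $a=1$ coincide, and we call their common value $U$. For $2\le a<\eta m$, the ratio of the corresponding terms is
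\[
\frac{\sin^2(\pi a/m)}{a^2\sin^2(\pi/m)}\,e^{2(a^2-1)\lambda/m}=1+O\left(\frac{a^2|\lambda|}m\,e^{\frac34(a-1)\RE\lambda}\right),
\]
because $2(a+1)/m\le3\eta<\frac34$ and $|\lambda|\ge\pi^2$. For $a>\eta m$ the term is absent from $S$. The same estimate holds there with ratio $0$, since $a^2|\lambda|/m\gg1$. As $|\lambda|/m=|\lambda|^2|z|/\pi^2$, the two sums differ by
\[
\ll|U|\,|z|\,|\lambda|^2\sum_{a\ge2}a^5e^{-(a-1)|\lambda|/8}\ll|Uz|.
\]
For $m\ge9$ we have $\frac1m-\frac2{m^2}\le\frac7{81}$, so $|U|\gg|z|^3e^{-7\pi^2v/81}$. Since $\frac7{81}<\frac3{32}$, also $T(z)\ll|Uz|$. Lemma \ref{Elliptic} now gives the claim.

Now suppose $m|z|>1$. Then $\sigma_me^{2\lambda/m}=1+O(|z|)$. By Lemma \ref{Elliptic}, it suffices to prove
\begin{equation}\label{Goal}
\sum_{k\ge1}(-1)^{k+1}\big(G(k)-k^2z^2\big)K(k)\ll|z|^3|q|^\rho\min(1,\rho|z|)\min(1,s|z|).
\end{equation}
In the wedge $W$ given by $|\arg(w-\frac12)|\le\frac\pi{24}$, we have
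\begin{equation}\label{Taylor}
G(w)-w^2z^2\ll|w|^4|z|^3,\qquad G_1(w):=G(w)-w^2z^2+2w^4z^3\ll|w|^6|z|^4.
\end{equation}
For $|w^2z|\le1$ this is Taylor's theorem. For $|w^2z|>1$ it follows from $G(w)\ll|wz|^2$, which holds because $|\arg(w^2z)|\le\frac{5\pi}{12}$.

If $\rho|z|\ge\frac12$, then \eqref{Goal} follows term by term from \eqref{Taylor} and $K(k)\ll k|q|^{\rho k}\min(1,s|z|)$.

If $\rho|z|<\frac12$, then $s|z|>\frac12$, and we must bound the sum by $O(\rho|z|^4)$. Write
\[
K(k)=e^{-\rho kz}-\frac{2\sinh(\rho kz)}{e^{2mkz}-1}.
\]
The second term is $O(\rho k|z|e^{-k/2})$, so it contributes $O(\rho|z|^4)$. The first contributes
\[
-2z^3\sum_{k\ge1}(-1)^{k+1}k^4e^{-\rho kz}+\sum_{k\ge1}(-1)^{k+1}G_1(k)e^{-\rho kz}.
\]
The first sum here is the fourth derivative of $1/(1+e^t)$ at $t=\rho z$. That derivative is an odd function, so the sum is $O(\rho|z|)$. The second sum is, up to sign, $\frac1{2i}\int_{\partial W}G_1(w)e^{-\rho wz}\,dw/\sin(\pi w)$. On $\partial W$ we have $|e^{-\rho wz}|\le1$, and $1/\sin(\pi w)$ decays exponentially. By \eqref{Taylor} the integral is $O(|z|^4)$, which proves \eqref{Goal}.
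\end{proof}

\section{Proof of Theorem \ref{Uniform}}

\begin{proof}
Take $x$ as in the theorem. Then $x\asymp N^{-1/2}$ and $Nx^2=\pi^2(\frac18-\frac1m+\frac2{m^2})$. By Proposition \ref{Compare}, on $\mathcal M$ we have
\[
\Psi_0(z)S(z)e^{(n-1/8)z}=\frac{4\sigma_m}{\sqrt\pi}z^{5/2}H(z)e^{N(z+x^2/z)}\big(1+O(x)\big).
\]
Put $z=x(1+it)$, $L:=Nx\asymp\sqrt N$, and $J(t):=(1+it)^{5/2}H(x(1+it))/H(x)$. The integral term in Proposition \ref{MajorArc} becomes
\[
\frac{2\sigma_m}{\pi^{3/2}}x^{7/2}H(x)e^{2L}\int_{-\sqrt3}^{\sqrt3}J(t)e^{-Lt^2/(1+it)}\big(1+O(x)\big)\,dt.
\]
By Lemma \ref{Elliptic}, $J$ is bounded by an absolute constant on $[-\sqrt3,\sqrt3]$ and on the disc $|t|\le\frac12$, where it is holomorphic. Hence $J(t)=1+J'(0)t+O(t^2)$ with $J'(0)\ll1$. Also
\[
e^{-Lt^2/(1+it)}=e^{-Lt^2}(1+iLt^3)+O\big((Lt^4+L^2t^6)e^{-Lt^2/4}\big).
\]
The odd terms integrate to zero, so the integral over $t$ is $\sqrt{\pi/L}\,(1+O(N^{-1/2}))$. We obtain
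\[
\frac{2\sigma_m}{\pi\sqrt N}\,x^3H(x)e^{2Nx}\big(1+O(N^{-1/2})\big),
\]
which is the stated expression.

The error in Proposition \ref{MajorArc} is $O(x^{-1/4}e^{Nx+\pi^2/(32x)})$. This is exponentially smaller, because $H(x)\gg x^2$ and, for $m\ge9$, we have $Nx\ge\frac{25\pi^2}{648x}$ with $\frac{25}{648}>\frac1{32}$.
\end{proof}

\section{The Inequalities}

Until the end of the proof of Theorem \ref{Signs} we assume $n\ge10^4$, and we put $m_0:=\lfloor2X/5\rfloor\ge355$. For $m\le m_0$, the first term in Theorem \ref{Explicit} dominates. For $\rho\ge m_0$, the first term in \eqref{dt} dominates. A convexity argument then reduces all other cases to the modulus $m_0$.

\begin{proposition}\label{Fourier}
If $9\le m\le m_0$, then $\Delta(r,m,n)>e^{X/8}$.
\end{proposition}

\begin{proof}
Where $b(u,\ell)>0$ and $u<\frac14$, the derivative of $\sqrt{b(u,\ell)}$ in $u$ is at most $-1$. Thus
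\[
B(a/m)\le e^{-X(a-1)/m}B(1/m)\le e^{-5(a-1)/2}B(1/m).
\]
We have $|\sin(a\theta)|\le a\sin\theta$ for $0<\theta<\pi$, and $\sum_{a\ge2}a^3e^{-5(a-1)/2}<0.9$. So the sum in Theorem \ref{Explicit} is at least $\mu$ times its first term, with $\mu=\frac1{10}$. For $m\le16$ there is only one term, and we take $\mu=1$.

Now $\sin(\pi\rho/m)\ge\sin(\pi/m)\ge3/m$ and $B(1/m)\ge e^{X/4-X/m}$. The ratio of the main term to $4X^{1/4}e^{X/8}$ is therefore at least
\[
239\,\mu\,m^{-4}X^{-5/4}e^{X/8-X/m}.
\]
For $9\le m\le16$ and $X\ge888$, this increases in $m$ and in $X$, and it exceeds $1.7$ at $(m,X)=(9,888)$. For $17\le m\le m_0$ it is at least $X^{-21/4}e^{9X/136}>1.7$. Hence $\Delta(r,m,n)\ge2.8X^{1/4}e^{X/8}$.
\end{proof}

We turn to the differences $c_j(M):=[q^M](1-q^2)^jP2(q)$, which vanish for $M<0$. The values in Table \ref{Values} come from the recurrence for $p_2$ given by \eqref{Gauss}.

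\begin{table}[h]
\caption{Values of $c_2(M)$}\label{Values}
\small
\begin{tabular}{l*{13}{r}}
\toprule
$M=0,2,\dots,24$&1&$-1$&2&0&3&1&6&3&12&8&21&19&39\\
$M=26,28,\dots,50$&37&70&73&121&135&210&239&357&416&593&708&978&1173\\
\midrule
$M=1,3,\dots,25$&1&0&1&1&3&2&6&6&11&13&22&25&42\\
$M=27,29,\dots,51$&49&74&92&133&163&231&287&392&491&658&820&1087&1353\\
\bottomrule
\end{tabular}
\end{table}

For $t\ge1$ let $\nu_t:=8t-1$ and $X_t:=\pi\sqrt{\nu_t}$. Sills' exact formula \cite[(1.7)]{Sills}, after halving the indices divisible by $4$, has the form
\begin{equation}\label{Rademacher}
p_2(M)=\pi\nu_M^{-3/4}\sum_{k\ge1}\epsilon_k(M)\,I_{3/2}\left(\frac{X_M}{4k}\right),\qquad\epsilon_1(M)=1,\quad|\epsilon_k(M)|\le1.
\end{equation}
Define $f_j(t):=\pi^{j+1}\nu_t^{-3/4-j/2}I_{j+3/2}(X_t/4)$. The differentiation formula and Poisson's integral for Bessel functions \cite{Watson2} give $f_j'=f_{j+1}>0$ and
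\begin{equation}\label{fj}
\begin{aligned}
f_j(t)&=\sqrt2\,\pi^j\nu_t^{-1-j/2}e^{X_t/4}\,w_j(X_t/4),\\
w_j(Y)&:=\sqrt{2\pi Y}e^{-Y}I_{j+3/2}(Y)=\int_0^{2Y}\frac{e^{-\xi}\xi^{j+1}}{(j+1)!}\left(1-\frac\xi{2Y}\right)^{j+1}d\xi.
\end{aligned}
\end{equation}
Thus $w_j$ is increasing, and Bernoulli's inequality gives $1-\frac{(j+1)(j+2)}{2Y}\le w_j(Y)\le1$. Evaluating the integral gives $w_3(15)=0.504\ldots>\frac12$.

Since $Y^{-3/2}I_{3/2}(Y)$ increases and $\sum_{k\ge3}(3/k)^{3/2}<6.55$, equation \eqref{Rademacher} yields, for $M\ge44$,
\[
|p_2(M)-f_0(M)|\le\frac{2e^{X_M/8}+6.55\sqrt6\,e^{X_M/12}}{\nu_M}\le R(M):=\frac{3.4\,e^{X_M/8}}{\nu_M}.
\]
The function $R$ is increasing in this range. By the mean value theorem for finite differences, for $j\in\{3,4\}$ and $M\ge52$,
\begin{equation}\label{cBounds}
f_j(M-2j)-R(M)\le2^{-j}c_j(M)\le f_j(M)+R(M).
\end{equation}

\begin{lemma}\label{Third}
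We have $c_3(M)>0$ for $M\ge27$, and $c_3(M)>4$ for $M\ge52$.
\end{lemma}

\begin{proof}
For $M\le51$, use Table \ref{Values} and $c_3(M)=c_2(M)-c_2(M-2)$. For $M\ge52$ we have $X_{M-6}/4>15$, so by \eqref{fj},
\[
f_3(M-6)\ge\frac{\pi^3}{\sqrt2}\,\nu_{M-6}^{-5/2}e^{X_{M-6}/4}.
\]
At $M=52$ the right side exceeds $28$, while $24<R(52)<25$. Its ratio to $R(M)$ increases with $M$, since the logarithmic derivative of that ratio is at least $\frac\pi2\nu_{M-6}^{-1/2}-20\nu_{M-6}^{-1}>0$. By \eqref{cBounds}, $c_3(M)\ge8\cdot\frac3{25}R(M)>4$.
\end{proof}

Put $d_1(t):=d(t)-d(t+2)$ and $d_2(t):=d_1(t)-d_1(t+2)$.

\begin{lemma}\label{Convex}
Let $t\ge m_0$ be odd, and let $M:=n-t$.
\begin{enumerate}
\item If $M<300$, then $d(t)=c_2(M)$, $d_1(t)=c_3(M)$, and $d_2(t)=c_4(M)$.
\item If $M\ge300$, then $d_2(t)>0$.
\item If $M\ge27$, then $d_1(t)>0$. If $M\ge52$, then $d_1(t)>4$.
\end{enumerate}
\end{lemma}

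\begin{proof}
With $M_k:=M-(k-1)(t+2k)$, equation \eqref{dt} gives
\begin{equation}\label{d2}
d_2(t)=\sum_{k\ge1}(-1)^{k+1}[q^{M_k}](1-q^{2k})^4P2(q).
\end{equation}
The same formula holds for $d$ and $d_1$, with exponents $2$ and $3$ in place of $4$. Only $k\le1+M/355$ contribute, which proves (1).

Let $M\ge300$. The function $Y^{-11/2}I_{11/2}(Y)$ is a constant times a product of factors $1+Y^2/\alpha^2$, taken over the positive zeros $\alpha$ of $J_{11/2}$. Hence $f_4$ is log-concave. On $[1,n]$ we therefore have
\[
\frac{f_4'}{f_4}\ge\frac{f_5(n)}{f_4(n)}\ge\frac{\pi^2}X\left(1-\frac{84}X\right)\ge\frac{0.9\pi^2}X.
\]
For $k\ge2$ we have $M_k\le M-8-(k-1)(t-4)$, and $0.9\pi^2(t-4)/X\ge3.5$. So for all $M'\le M_k$,
\[
|c_4(M')|\le16\left(e^{-3.5(k-1)}f_4(M-8)+R(M)\right).
\]
This follows from \eqref{cBounds} when $M'\ge52$, and from Table \ref{Values} and $R(300)>3\cdot10^5$ otherwise.

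Since $(1-q^{2k})^4=(1-q^2)^4(1+q^2+\dots+q^{2k-2})^4$, the $k$th coefficient in \eqref{d2} is a sum of $k^4$ such values $c_4(M')$. We use \eqref{cBounds} for $k=1$, together with $\sum_{k\ge2}k^4e^{-3.5(k-1)}<0.6$, and obtain
\[
\tfrac1{16}d_2(t)\ge0.4f_4(M-8)-\left(1+\tfrac M{355}\right)^5R(M).
\]
By \eqref{fj}, the first term is at least $0.24\sqrt2\,\pi^4\nu_{M-8}^{-3}e^{X_{M-8}/4}$. At $M=300$ this exceeds $7\cdot10^7$, while the subtracted term is less than $7\cdot10^6$. Their ratio has logarithmic derivative at least $\frac\pi2\nu_{M-8}^{-1/2}-64\nu_{M-8}^{-1}>0$. This proves (2).

For $M<300$, part (3) follows from (1) and Lemma \ref{Third}. For $M\ge300$, repeated use of (2) shows that $d_1(t)$ exceeds $c_3(298)$ or $c_3(299)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Signs}]
Suppose first that $\rho<m_0$. Then $N>26$, so we must show $\Delta(r,m,n)>0$. By Proposition \ref{Fourier} we may assume $m>m_0$. Note that $r\le m_0/2-1$, so that proposition applies to $\Delta(r,m_0,n)$. By \eqref{Periodize},
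\[
\Delta(r,m,n)=d(\rho)-\sum_{\ell\ge1}\sum_{j=0}^{\rho-1}d_1(2m\ell-\rho+2j),
\]
and hence
\[
\Delta(r,m,n)-\Delta(r,m_0,n)=\sum_{\ell\ge1}\sum_{j=0}^{\rho-1}\big(d_1(2m_0\ell-\rho+2j)-d_1(2m\ell-\rho+2j)\big).
\]
A summand vanishes if $m_0\ell>n$, so at most $n$ summands are non-zero. Each is a sum of consecutive values $d_2(t)$ with $t>m_0$. By Lemma \ref{Convex}, any negative values among these are of the form $c_4(M)$ with $0\le M<300$. The classical bound $e^{\pi\sqrt{2M/3}}$ for the number of all partitions of $M$ gives $|c_4(M)|\le16e^{45}$ in this range. So each summand is at least $-4800e^{45}>-e^{54}$, and
\[
\Delta(r,m,n)>e^{X/8}-ne^{54}\ge e^{X/8}-X^2e^{54}>0.
\]

Now suppose $\rho\ge m_0$. Let $t\ge m_0$ be odd, $M=n-t$, and $s'\ge1$. If $M\le26$, then Lemma \ref{Convex} and Table \ref{Values} give
\[
d(t)-d(t+2s')=c_2(M)-c_2(M-2s')\ge-4,
\]
and the difference is zero if $M<0$. If $M\ge27$, the difference is positive. Indeed, when $M-2s'\ge25$ it is a sum of positive values of $d_1$. Otherwise $d(t)\ge\min(c_2(27),c_2(28))=49$, while $d(t+2s')\le42$.

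We apply this to the terms of \eqref{Periodize}, for which $M=N-2m\ell$. Let $N\ge27$. The term $\ell=0$ is positive. At most one term is negative, and it is at least $-4$. If there is such a term, then $N\ge2m>52$, and the term $\ell=0$ is at least $d_1(\rho)>4$. Thus $\Delta(r,m,n)>0$.

If $0\le N\le26$, only $\ell=0$ contributes, so
\[
\Delta(r,m,n)=c_2(N)-c_2(N-2s).
\]
The stated exceptions are now read from Table \ref{Values}.
\end{proof}

For small even moduli, the behavior at $q=i$ is too large to permit monotonicity.

\begin{proposition}\label{Small}
If $m\in\{2,4,6,8\}$ and $0\le r\le m/2-1$, then $\Delta(r,m,n)<0$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Suppose not, and let $F:=\Psi S$. All but finitely many coefficients of $F$ are non-negative, so $|F(x-\frac{\pi i}2)|-F(x)$ is bounded above as $x\to0$. By Lemma \ref{PsiBounds} and Proposition \ref{Transform},
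\[
F(x)\le\left(\sin^2(\tfrac\pi8)+o(1)\right)\sqrt{\pi/x}\;e^{\pi^2/(32x)},
\]
where only the term with $m=8$ and $a=1$ reaches this order of magnitude.

Now put $q=ie^{-x}$ in \eqref{S}. The even $k$ contribute $O(\sum_kk^2x^2e^{-k^2x})=O(\sqrt x)$. Since $m$ is even and $s$ is odd, the odd $k$ contribute
\[
\frac{4i^\rho}{mx}\sum_{k\text{ odd}}\frac{(-1)^{(k-1)/2}}k\,g_x(k),\qquad g_x(k):=e^{-2k^2x}\cosh^2(kx)\cosh(skx)\frac{mkx}{\sinh(mkx)}.
\]
The logarithmic derivative of $g_x$ in $k$ is at most $-4kx+(2+s^2)kx^2$. So for small $x$, the function $g_x$ decreases from $g_x(0)=1$. Also $g_x(k)\to1$ as $x\to0$. By Abel's test, the sum over odd $k$ tends to $\pi/4$.

Thus $|S(x-\frac{\pi i}2)|\sim\frac\pi{mx}$, and Lemma \ref{PsiBounds} gives
\[
|F(x-\tfrac{\pi i}2)|\sim\frac{\sqrt2}m\sqrt{\pi/x}\;e^{\pi^2/(32x)}.
\]
This is a contradiction, because $\sqrt2/8>0.17>\sin^2(\pi/8)$.
\end{proof}

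\begin{proof}[Proof of Theorem \ref{Main}]
If $m\le n-26$, then $N\ge n-m+1\ge27$ for every $r$, and Theorem \ref{Signs} gives \eqref{Chain}. If $n$ is odd, $m=n-25$, and $r=m/2-1$, then $(N,s)=(26,1)$, so $\Delta(r,m,n)<0$. The claim for $m=8$ is part of Proposition \ref{Small}.
\end{proof}

\section{Remarks}

The range of moduli in Theorem \ref{Main} is sharp, but we make no such claim for the threshold $10^4$. Some lower bound on $n$ is necessary. For example, the terms $k=1,\dots,4$ of \eqref{S} give
\[
\Delta(0,10,39)=225-391+168-17=-15.
\]
Since $\Delta(r,m,n)=d(\rho)$ whenever $m\ge n$, finding all exceptions with $n<10^4$ is a finite computation, which we have not carried out. In particular, our results do not recover \eqref{Mao2} and \eqref{Mao3} for small $n$, nor the inequality \eqref{Mao1} modulo $6$. For these we refer to \cite{AIS,JR}.

The proofs use the modularity of $P2(q)$ and the shape of the series \eqref{dt}, and require no transformation laws for mock modular forms. Dyson's rank, the crank, and the rank of overpartitions have generating functions of a similar shape. It is natural to ask whether the same approach removes the dependence on the modulus from the theorems of \cite{BK,Ciolan,Zapata}.

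\begin{thebibliography}{99}

\bibitem{AIS} E. Alwaise, E. Iannuzzi, and H. Swisher, \emph{A proof of some conjectures of Mao on partition rank inequalities}, arXiv:1509.06039.

\bibitem{BG} A. Berkovich and F. G. Garvan, \emph{Some observations on Dyson's new symmetries of partitions}, J. Combin. Theory Ser. A 100 (2002), 61--93.

\bibitem{BK} K. Bringmann and B. Kane, \emph{Inequalities for differences of Dyson's rank for all odd moduli}, Math. Res. Lett. 17 (2010), 927--942.

\bibitem{BMR} K. Bringmann, S. H. Man, and L. Rolen, \emph{Unimodality of ranks and a proof of Stanton's conjecture}, arXiv:2209.12239.

\bibitem{Ciolan} A. Ciolan, \emph{Inequalities between overpartition ranks for all moduli}, arXiv:2011.02984.

\bibitem{JR} C. Jennings-Shaffer and D. Reihill, \emph{Asymptotic formulas related to the $M_2$-rank of partitions without repeated odd parts}, arXiv:1805.11319.

\bibitem{LZ} Z.-G. Liu and N. H. Zhou, \emph{Uniform asymptotic formulas for the Fourier coefficients of the inverse of theta functions}, arXiv:1903.00835.

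\bibitem{LO} J. Lovejoy and R. Osburn, \emph{$M_2$-rank differences for partitions without repeated odd parts}, J. Th\'eor. Nombres Bordeaux 21 (2009), 313--334.

\bibitem{Mao} R. Mao, \emph{The $M_2$-rank of partitions without repeated odd parts modulo $6$ and $10$}, Ramanujan J. 37 (2015), 391--419.

\bibitem{Sills} A. V. Sills, \emph{A Rademacher type formula for partitions and overpartitions}, Int. J. Math. Math. Sci. (2010), arXiv:1312.0696.

\bibitem{Watson1} G. N. Watson, \emph{The final problem: an account of the mock theta functions}, J. London Math. Soc. 11 (1936), 55--80.

\bibitem{Watson2} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wright} E. M. Wright, \emph{Stacks. II}, Quart. J. Math. Oxford Ser. (2) 22 (1971), 107--116.

\bibitem{Zapata} J. M. Zapata Rol\'on, \emph{Asymptotics of crank generating functions and Ramanujan congruences}, arXiv:1311.4344.

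\end{thebibliography}

\end{document}
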